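\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ud}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

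\title[Enclosures of optimal order for MHD operators]{Enclosures of optimal order for the whole discrete spectrum of the linearized MHD operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eigenvalue enclosures, magnetohydrodynamics, block operator matrices, spectral pollution}

\begin{abstract}
We show how to enclose every discrete eigenvalue of the linearized ideal magnetohydrodynamics (MHD) operator, for the plane slab and for the cylindrical pinch, with no a priori information on the spectrum. The eigenvalue may lie below, between or above the bands of essential spectrum. The method places a first order form of the problem between two solvable operators. The errors of the upper and of the lower bound are both comparable to the square of a best approximation error, which gives the order $h^{2\ell}$ for continuous finite elements of degree $\ell$. For top-dominant block operator matrices we obtain lower bounds without the regularity hypotheses of Boulton and Strauss, and with the form norm in place of the graph norm in the error estimate.
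\end{abstract}

\maketitle

\section{Introduction}

Small displacements $\xi$ of a static ideal plasma of density $\rho$ evolve according to
\[
\rho\,\partial_t^2\xi+K\xi=0,
\]
where the force operator $K$ is a second order differential operator built from the equilibrium pressure and magnetic field, see \cite{Lif}. For a plane slab and for a cylindrical pinch, a Fourier decomposition reduces the search for normal modes to the eigenvalue problem for self-adjoint realizations $M$ of ordinary differential matrices
\begin{equation}\label{matrix}
M_0=\begin{pmatrix}A&B\\B^*&D\end{pmatrix}.
\end{equation}
Each of these has an Alfv\'en band and a slow band of essential spectrum. Eigenvalues may lie below, between or above the bands, and may accumulate at their edges.

Above the bottom of the essential spectrum the Galerkin method is prone to spectral pollution. Special finite elements \cite{Rap,KD} and auxiliary projections \cite{HS,Str} remove it, but the resulting approximations are not one-sided bounds. Certified bounds in a gap are given by the method of Lehmann and Goerisch in the form due to Zimmermann and Mertins \cite{Leh,ZM}, whose convergence is analysed in \cite{Mer,BBB}. This method is local. To produce enclosures it needs an interval which contains a known number of eigenvalues.

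The closest earlier work is that of Boulton and Strauss \cite{BS}. They consider a top-dominant matrix, its Schur complement $S(\mu)$, and an eigenvalue $\lambda$ which lies above $\Spec(D)$ and before any further essential spectrum. Their upper bounds have error $\mathcal O(\varepsilon^2)$, where $\varepsilon$ is the distance from $\ker S(\lambda)$ to the trial space in the form norm \cite[Theorem~4.4]{BS}. For their lower bounds $\varepsilon$ must be measured in the graph norm, $S$ must be a holomorphic family of type (A), a further closedness condition must hold, and a gap in the spectrum of $S(\mu)$ must be known \cite[Theorem~4.7]{BS}. For elements of degree $\ell$ in the slab the two orders are $h^{2\ell}$ and $h^{2\ell-2}$. The pinch is not top-dominant when its azimuthal wave number $m$ is non-zero. For it they observe enclosures whose width is of order $h$, with cubic and with quintic elements alike.

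At the bottom of the spectrum, a priori information can be replaced by comparison with a solvable base problem \cite{BGo,BGr,Plum} or by explicit projection constants \cite{CG,Liu,Liu26}. These techniques count eigenvalues from below by means of the min-max principle.

In this paper we obtain bounds
\[
\mu^-\le\lambda\le\mu^+,\qquad \mu^+-\lambda\asymp\lambda-\mu^-\asymp h^{2\ell},
\]
for every discrete eigenvalue of either configuration with a smooth equilibrium, using continuous elements of any degree $\ell\ge1$. The only exception to the order is the trivial one in which the bounds are exact. The input consists of pointwise bounds for the coefficients. The computation also certifies the number of eigenvalues in any compact interval which avoids the bands and whose endpoints are not eigenvalues. To our knowledge, enclosures of this order were not available in the lower gaps, nor for the pinch, without a priori information.

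The method uses two operators $F_\pm$ which lie on either side of a first order form $F(\mu)$ of $M-\mu$. They define two forms of Lehmann type whose negative indices add up to a known integer whenever $\mu$ is not an eigenvalue. The Galerkin method bounds each index from below, and hence bounds the other from above. Several ingredients are classical. The first order system is a variant of that of Appert, Gruber and Vaclavik \cite{AGV}, and the use of an auxiliary flux goes back to Goerisch. The link between Lehmann forms and base problems appears in \cite{BGo}. The index relation is an instance of the additivity of relative Morse indices in the dual variational method \cite{Eke,Dong}; we give a direct proof. What we add is its use as a certificate in gaps, an error estimate from both sides, and explicit operators $F_\pm$, in particular at the singular axis of the pinch.

Section~\ref{sec:ops} puts the MHD operators in first order form. Section~\ref{sec:method} describes the method and finds its exact order of convergence in Theorem~\ref{conv}. In Section~\ref{sec:top} we treat general top-dominant matrices. Theorem~\ref{top} gives lower bounds under the hypotheses, and at the rate, which \cite{BS} has for upper bounds, and Theorem~\ref{gaps} extends this to the other gaps. In that generality the index of the pair $F_\pm$ has to be supplied. Sections~\ref{sec:slab} and~\ref{sec:pinch} compute it for the two configurations and prove the statements above, see Theorems~\ref{slab} and~\ref{pinch}. We report no numerical experiments.

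\section{One-dimensional MHD operators}\label{sec:ops}

All the operators which we study share the following structure. Let $\cH_1,\cH_2,\cG$ be complex Hilbert spaces. Let $T$ be closed and densely defined from $\cH_1$ to $\cG$, and let $\Delta$ be self-adjoint on $\cH_2$. Let $V=V^*$ on $\cH_1$, $Z\ge0$ on $\cG$, $C:\cH_2\to\cG$ and $E:\cH_2\to\cH_1$ be bounded, with $Z$ injective. The domain of $M$ consists of those $(\xi,\eta)\in\Dom(T)\times\Dom(\Delta)$ for which there is a \emph{flux} $q\in\Dom(T^*)$ with $T\xi+C\eta=Zq$, and
\begin{equation}\label{M}
M\begin{pmatrix}\xi\\\eta\end{pmatrix}=\begin{pmatrix}T^*q+V\xi+E\eta\\C^*q+E^*\xi+\Delta\eta\end{pmatrix}.
\end{equation}
Put $\Gamma\eta=(E\eta,C\eta)$. For real $\mu\notin\Spec(\Delta)$ define $F(\mu)=F_0+W(\mu)$ on $\cK=\cH_1\oplus\cG$ by
\begin{equation}\label{F}
F_0=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad
W(\mu)=\begin{pmatrix}V-\mu&0\\0&-Z\end{pmatrix}-\Gamma(\Delta-\mu)^{-1}\Gamma^*.
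\end{equation}
The operator $W(\mu)$ is bounded, so $F(\mu)$ is self-adjoint on the fixed domain $\cD=\Dom(T)\times\Dom(T^*)$. Throughout, invertible means boundedly invertible.

\begin{lemma}\label{reduction}
Let $\mu\notin\Spec(\Delta)$ be real.
\begin{enumerate}
\item[(a)] The map $(\xi,\eta)\mapsto(\xi,q)$ is an isomorphism of $\ker(M-\mu)$ onto $\ker F(\mu)$.
\item[(b)] If $F(\mu)$ is invertible, then $M$ is self-adjoint and $\mu\notin\Spec(M)$.
\item[(c)] $W'(\mu)\le0$, and $W'(\mu)$ is negative definite on $\ker F(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $u=(\xi,q)$, the equation $(M-\mu)(\xi,\eta)=(y_1,y_2)$ is equivalent to
\[
\eta=(\Delta-\mu)^{-1}(y_2-\Gamma^*u),\qquad F(\mu)u=(y_1,0)-\Gamma(\Delta-\mu)^{-1}y_2 .
\]
This gives (a), and shows that $M-\mu$ is bijective in (b). The quadratic form of $M$ is $\langle q,Zq\rangle+\langle V\xi,\xi\rangle+2\Re\langle E\eta,\xi\rangle+\langle\Delta\eta,\eta\rangle$, which is real. Hence $(M-\mu)^{-1}$ is symmetric and everywhere defined, and (b) follows. Finally
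\[
-\langle W'(\mu)u,u\rangle=\|\xi\|^2+\|(\Delta-\mu)^{-1}\Gamma^*u\|^2 .
\]
For $u\in\ker F(\mu)$ this is the squared norm of the corresponding eigenvector of $M$.
\end{proof}

For the plane slab, the entries of \eqref{matrix} given in \cite[Section~2]{BS} act on $L^2((0,1);\rho_0\,\ud x)$ and can be written as
\begin{gather*}
A=-\rho_0^{-1}\partial_x\,\rho_0p\,\partial_x+k^2v_a^2,\qquad
B=-i\rho_0^{-1}\partial_x\,\rho_0p\,c+ig(k_\perp,k_\parallel),\\
D=p\,c^{\mathsf T}c+\diag(\omega_a,\omega_s),
\end{gather*}
where $k^2=k_\perp^2+k_\parallel^2$, $g$ is the gravitational constant, and
\[
p=v_a^2+v_s^2,\qquad c=(k_\perp,\,k_\parallel v_s^2/p),\qquad \omega_a=k_\parallel^2v_a^2,\qquad \omega_s=\omega_av_s^2/p .
\]
We only assume that the coefficients are real, bounded and measurable, and that $\rho_0$ and $p$ have positive lower bounds. Multiply the last two components by $i$. We obtain \eqref{M} with $\cH_1=\cG=L^2((0,1);\rho_0\,\ud x)$, $\cH_2=\cH_1^2$, $\Delta=\diag(\omega_a,\omega_s)$ and
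\[
T=\rho_0^{-1}\partial_x\text{ on }H_0^1,\quad C=c/\rho_0,\quad Z=(\rho_0^2p)^{-1},\quad V=k^2v_a^2,\quad E=g(k_\perp,k_\parallel).
\]
Here $T^*=-\rho_0^{-1}\partial_x$ on $H^1$.

For the cylindrical pinch, let the modulus $b$ and the pitch angle $\phi$ of the field, and the pressure $P$, be smooth on $[0,R_0]$, with $\phi(0)=0$ and $p=b^2+\gamma P>0$. Let $m\in\Z$ and $k$ be the wave numbers, and put
\begin{gather*}
k_\phi=k\cos\phi+\frac mr\sin\phi,\qquad m_\phi=\frac mr\cos\phi-k\sin\phi,\qquad c=(m_\phi,\,\gamma Pk_\phi/p),\\
\omega_a=b^2k_\phi^2,\qquad\omega_s=\frac{\omega_a\gamma P}{p},\qquad v=\omega_a+r\Big(\frac{b^2\sin^2\phi}{r^2}\Big)',\qquad f=\frac{2kb^2\sin\phi}{r}.
\end{gather*}
With $\partial_r^*=r^{-1}\partial_rr$, the entries of \eqref{matrix} act on $L^2((0,R_0);r\,\ud r)$ as
\[
A=-\partial_r\,p\,\partial_r^*+v,\qquad B=-i\partial_r\,p\,c+i(f,0),\qquad D=p\,c^{\mathsf T}c+\diag(\omega_a,\omega_s).
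\]
The functions $\omega_a,\omega_s,v,f$ and $rc$ are smooth on $[0,R_0]$, and
\begin{equation}\label{axis}
v(0)=\omega_a(0),\qquad (rc)(0)=(m,0).
\end{equation}
Again multiply the last two components by $i$. We obtain \eqref{M} with $V=v$, $E=(f,0)$, $\Delta=\diag(\omega_a,\omega_s)$, $\cH_2=\cH_1^2$, and the following choices.
\begin{itemize}
\item If $m=0$, then $c$ is smooth. Take $\cH_1=\cG=L^2(r\,\ud r)$, $C=c$, $Z=1/p$, and $T=\partial_r^*$ on its maximal domain subject to $\xi(R_0)=0$. Then $T^*=-\partial_r$ on its maximal domain.
\item If $m\ne0$, also multiply all three components by $r$, and put $s=\log r$. Take $\cH_1=\cG=L^2((-\infty,\log R_0);\ud s)$, $C=rc$, $Z=r^2/p$, and $T=\partial_s$ on $H_0^1$. Then $T^*=-\partial_s$ on $H^1$.
\end{itemize}

In each configuration we shall find that $M$ is self-adjoint. It extends $M_0$, taken on smooth vectors whose first component vanishes at the walls and which, for the pinch, decay rapidly at the axis. Under the assumptions of \cite{BS}, $M_0$ is essentially self-adjoint \cite[Proposition~3.1.2]{Tre}, \cite[Theorem~2.3]{Kako}, so $M$ is the operator studied there. Under the same assumptions its essential spectrum is
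\[
\Sigma:=\Spec(\Delta)=\overline{\operatorname{Ran}\omega_a}\cup\overline{\operatorname{Ran}\omega_s},
\]
see \cite[\S7.6]{Lif} and \cite[Theorem~3.5]{Kako}. Thus $F(\mu)$ is defined in every gap.

\section{Pollution-free bounds by complementary indices}\label{sec:method}

\subsection{Basic notation}
In this section $F_0$ is any self-adjoint operator on a Hilbert space $\cK$, and $\cD$ is its domain with the graph norm. All operators denoted by $F$ with a subscript differ from $F_0$ by a bounded self-adjoint operator. We write $F_1\ll F_2$ if $F_2-F_1$ has a positive lower bound. For subspaces $\cE,\cL\subset\cD$ let
\[
\delta_\cD(\cE,\cL)=\sup\{\dist_\cD[u,\cL]:u\in\cE,\ \|u\|_\cD=1\}.
\]
For finite-dimensional $\cL_n\subset\cD$, we write $(\cL_n)\in\Lambda(\cD)$ if $\dist_\cD[u,\cL_n]\to0$ for all $u\in\cD$. The same notation is used for other norms. The relation $\alpha_n\asymp\beta_n$ means that, for large $n$, each side is at most a constant times the other. The \emph{index} of a Hermitian form is the supremum of the dimensions of subspaces on which it is negative definite.

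For $F_1\ll F_2$ put $U_{12}=F_2-F_1$, and define on $\cD$ the form
\begin{equation}\label{l12}
\begin{aligned}
\fl_{12}[u]=\langle U_{12}^{-1}F_1u,F_2u\rangle&=\langle U_{12}^{-1}F_1u,F_1u\rangle+\langle F_1u,u\rangle\\
&=\langle U_{12}^{-1}F_2u,F_2u\rangle-\langle F_2u,u\rangle .
\end{aligned}
\end{equation}
Denote its index by $\ind(F_1,F_2)$. The operator $H=U_{12}^{-1/2}F_1U_{12}^{-1/2}$ is self-adjoint, and
\begin{equation}\label{H}
\fl_{12}[u]=\langle Hv,(H+1)v\rangle\qquad\text{for }v=U_{12}^{1/2}u .
\end{equation}
So $\ind(F_1,F_2)$ is the rank of the spectral projection of $H$ for $(-1,0)$. In particular, $\ind(F_0-\sigma,F_0+\sigma)$ is the rank of that of $F_0$ for $(-\sigma,\sigma)$. Since $F_1+tU_{12}=U_{12}^{1/2}(H+t)U_{12}^{1/2}$, we also have
\begin{equation}\label{crossings}
\ind(F_1,F_2)=\sum_{0<t<1}\dim\ker(F_1+tU_{12}),
\end{equation}
provided each operator in the sum is invertible whenever it is injective.

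\begin{lemma}\label{additive}
Let $F_1\ll F_2\ll F_3$ and $\ind(F_1,F_3)<\infty$. Then $F_2$ is Fredholm and
\[
\ind(F_1,F_2)+\dim\ker F_2+\ind(F_2,F_3)=\ind(F_1,F_3).
\]
\end{lemma}

\begin{proof}
Let $H=U_{13}^{-1/2}F_1U_{13}^{-1/2}$. Then $U_{13}^{-1/2}F_2U_{13}^{-1/2}=(H+\frac12)+X$ with $\|X\|<\frac12$. By hypothesis, $H+\frac12$ is a finite rank perturbation of an operator whose inverse has norm at most $2$. Hence $F_2$ is Fredholm.

For $i<j$, $u\in\cD$ and $z\in\cK$ let
\begin{align*}
\Phi_{ij}(u,z)&=\langle F_iu,u\rangle+2\Re\langle F_iu,z\rangle-\langle U_{ij}z,z\rangle\\
&=\fl_{ij}[u]-\|U_{ij}^{1/2}(z-U_{ij}^{-1}F_iu)\|^2 .
\end{align*}
If $z\in\cD$, this equals $\langle F_i(u+z),u+z\rangle-\langle F_jz,z\rangle$. Therefore
\[
\Phi_{13}(u+v,z)=\Phi_{12}(u,v+z)+\Phi_{23}(v,z)
\]
for $u,v,z\in\cD$, and by continuity for all $z\in\cK$. Put $w=u+v$ and $Y=U_{12}^{-1}+U_{23}^{-1}$. Maximizing over $z$ gives
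\[
\fl_{12}[u]+\fl_{23}[v]=\fl_{13}[w]+\langle Y^{-1}e,e\rangle,
\]
where
\[
e=U_{23}^{-1}F_2v+v-U_{12}^{-1}F_1u=YF_2v-U_{12}^{-1}F_1w .
\]
If $F_2$ is invertible, then $(u,v)\mapsto(w,e)$ is a bijection of $\cD\times\cD$ onto $\cD\times\cK$. The index of a direct sum of forms is the sum of the indices, so the lemma holds in this case.

In general $F_2\pm\epsilon$ are invertible for small $\epsilon>0$, and $\ind(F_2-\epsilon,F_2+\epsilon)=\dim\ker F_2$. Two applications of the invertible case give
\[
\ind(F_1,F_2-\epsilon)+\dim\ker F_2+\ind(F_2+\epsilon,F_3)=\ind(F_1,F_3).
\]
By \eqref{l12}, the two forms on the left decrease to $\fl_{12}$ and $\fl_{23}$ as $\epsilon\downarrow0$. Their indices are therefore at most those of the limits. A finite-dimensional negative subspace of a limit is negative for small $\epsilon$, so the indices converge.
\end{proof}

\subsection{The enclosures}
Let $I=[a,b]$ with $a<b$. Let $F(\mu)=F_0+W(\mu)$ for $\mu\in I$, where $W$ is a norm $C^1$ family of bounded self-adjoint operators with the property in Lemma~\ref{reduction}(c). We call $\mu$ an eigenvalue, of multiplicity $\dim\ker F(\mu)$, if this kernel is non-trivial. A \emph{bracket} on $I$ is a pair of invertible operators $F_\pm$ such that
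\[
F_-\ll F(\mu)\ll F_+\quad\text{for all }\mu\in I,\qquad N:=\ind(F_-,F_+)<\infty .
\]
We call $N$ its index. Put $U_\pm(\mu)=\pm(F_\pm-F(\mu))$ and
\begin{equation}\label{lpm}
\fl_\pm(\mu)[u]=\langle U_\pm(\mu)^{-1}F(\mu)u,F_\pm u\rangle .
\end{equation}
These are the forms \eqref{l12} of the pairs $(F(\mu),F_+)$ and $(F_-,F(\mu))$. Let $\kappa_\pm(\mu)$ be their indices. By Lemma~\ref{additive}, $F(\mu)$ is Fredholm and
\begin{equation}\label{complement}
\kappa_+(\mu)+\dim\ker F(\mu)+\kappa_-(\mu)=N .
\end{equation}
By \eqref{l12},
\begin{equation}\label{derivative}
\partial_\mu\fl_\pm(\mu)[u]=\pm\langle W'(\mu)z,z\rangle,\qquad z=U_\pm(\mu)^{-1}F_\pm u .
\end{equation}
So $\fl_+$ and $\kappa_-$ are non-increasing in $\mu$, while $\fl_-$ and $\kappa_+$ are non-decreasing. If $u\in\ker F(\mu)$, then $u$ is orthogonal to all of $\cD$ with respect to $\fl_\pm(\mu)$, and $z=\pm u$ in \eqref{derivative}.

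The \emph{labels} of $\mu$ are the integers $j$ with $\kappa_+(\mu)<j\le N-\kappa_-(\mu)$. By \eqref{complement} there are exactly $\dim\ker F(\mu)$ of them.

\begin{lemma}\label{labels}
Each integer $j$ with $\kappa_+(a)<j\le N-\kappa_-(b)$ is a label of exactly one point $\lambda_j\in I$, and no other integer is a label. The $\lambda_j$ are the eigenvalues in $I$, in non-decreasing order and repeated according to multiplicity.
\end{lemma}

\begin{proof}
Let $\mu<\mu'$, and let $\mathcal X$ be a negative subspace for $\fl_+(\mu)$ of dimension $\kappa_+(\mu)$. On $\mathcal X\oplus\ker F(\mu)$ this form is non-positive. It vanishes there only on $\ker F(\mu)$, where its derivative is negative definite. So $\fl_+(\mu')$ is negative definite on the sum, and $\kappa_+(\mu')\ge N-\kappa_-(\mu)$. Thus all labels of $\mu'$ exceed all labels of $\mu$. By monotonicity every label lies in the stated range.

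Let $j$ be in that range. The sets $\{\kappa_+\ge j\}$ and $\{\kappa_->N-j\}$ are open in $I$, and they are disjoint by \eqref{complement}. The first omits $a$ and the second omits $b$. Since $I$ is connected, some point lies in neither, and $j$ is a label of that point.
\end{proof}

Suppose that $F$ is the family \eqref{F} and has a bracket on $I$. Then $F(\mu)$ is invertible for all but finitely many $\mu\in I$. By Lemma~\ref{reduction}, $M$ is self-adjoint, and its spectrum in $I$ consists of the $\lambda_j$, with the same multiplicities.

For a finite-dimensional $\cL\subset\cD$, let $\kappa_\pm(\cL,\mu)$ be the number of negative eigenvalues of the Hermitian matrix of $\fl_\pm(\mu)$ in a basis of $\cL$. Define
\begin{equation}\label{bounds}
\begin{aligned}
\mu_j^+(\cL)&=\inf\{\mu\in I:\kappa_+(\cL,\mu)\ge j\},\\
\mu_j^-(\cL)&=\sup\{\mu\in I:\kappa_-(\cL,\mu)>N-j\},
\end{aligned}
\end{equation}
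with $\inf\varnothing=\infty$ and $\sup\varnothing=-\infty$. Both counts are monotone in $\mu$, so these numbers can be found by bisection.

\begin{theorem}\label{certify}
Let $F_\pm$ be a bracket of index $N$ on $I$.
\begin{enumerate}
\item[(a)] If $\lambda_j$ exists, then $\mu_j^-(\cL)\le\lambda_j\le\mu_j^+(\cL)$.
\item[(b)] If both $\mu_j^\pm(\cL)$ are finite, then $\lambda_j$ exists.
\item[(c)] If $\kappa_+(\cL,\mu)+\kappa_-(\cL,\mu)=N$ for $\mu=a$ and $\mu=b$, then the eigenvalues in $I$ are exactly the $\lambda_j$ with $\kappa_+(\cL,a)<j\le\kappa_+(\cL,b)$. If $a$ and $b$ are not eigenvalues and $(\cL_n)\in\Lambda(\cD)$, then $\cL_n$ passes this test for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\kappa_\pm(\cL,\mu)\le\kappa_\pm(\mu)$. If $\kappa_+(\cL,\mu)\ge j$, then $\kappa_+(\mu)>\kappa_+(\lambda_j)$, so $\mu>\lambda_j$. The lower bound in (a) is similar.

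In (b) we have $\kappa_+(b)\ge j$ and $\kappa_-(a)>N-j$. By \eqref{complement}, $\kappa_+(a)<j\le N-\kappa_-(b)$, and Lemma~\ref{labels} applies.

In (c), \eqref{complement} forces $\kappa_\pm(\cL,\mu)=\kappa_\pm(\mu)$ and $\ker F(\mu)=\{0\}$ at both endpoints, so Lemma~\ref{labels} gives the first claim. The forms are bounded on $\cD$. Approximating a basis of a maximal negative subspace therefore gives $\kappa_\pm(\cL_n,\mu)=\kappa_\pm(\mu)$ for fixed $\mu$ and large $n$, which proves the second claim.
\end{proof}

\subsection{Convergence}
The next theorem determines the order of both errors.

\begin{theorem}\label{conv}
Let $F_\pm$ be a bracket on $I$. Let $\lambda\in(a,b)$ be an eigenvalue with labels $j_1,\dots,j_2$, and let $\cE=\ker F(\lambda)$. If $(\cL_n)\in\Lambda(\cD)$ and $\varepsilon_n=\delta_\cD(\cE,\cL_n)$, then
\[
\mu_{j_2}^+(\cL_n)-\lambda\asymp\varepsilon_n^2,\qquad\lambda-\mu_{j_1}^-(\cL_n)\asymp\varepsilon_n^2 .
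\]
In particular $\mu_j^+(\cL_n)-\mu_j^-(\cL_n)=\mathcal O(\varepsilon_n^2)$ for $j_1\le j\le j_2$.
\end{theorem}

\begin{proof}
Replacing $F(\mu)$ by $-F(-\mu)$ and $F_\pm$ by $-F_\mp$ exchanges the two statements, so we prove the first. All norms in this proof are those of $\cD$, and the $c_i$ are positive constants.

Let $\fl=\fl_+(\lambda)$, and let $H$ be as in \eqref{H} for the pair $(F(\lambda),F_+)$. Then $H$ is Fredholm and $H+1$ is invertible. Hence $\tau(\tau+1)/(1+\tau^2)$ has a positive lower bound for $\tau\in\Spec(H)\setminus(-1,0]$. The spectral subspaces of $H$ for $(-1,0)$, for $\{0\}$, and for the rest of the line give a topological direct sum $\cD=\cD_-\oplus\cE\oplus\cD_+$, with $\dim(\cD_-\oplus\cE)=j_2$. For $u=u_-+u_0+u_+$,
\begin{equation}\label{split}
\fl[u]=\fl[u_-]+\fl[u_+],\qquad\fl[u_-]\le-c_0\|u_-\|^2,\qquad\fl[u_+]\ge c_0\|u_+\|^2 .
\end{equation}
Write $\fl_+(\lambda+t)=\fl+t\,\fd_t$ for $t>0$. The forms $\fd_t$ are uniformly bounded on $\cD$. As $t\downarrow0$ they converge in norm to $\partial_\mu\fl_+(\lambda)$, which is negative definite on $\cE$.

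We first bound the error from above. Let $\Pi_n$ be the orthogonal projection of $\cD$ onto $\cL_n$, and let $u=\Pi_n(u_-+u_0)$ with $u_-\in\cD_-$ and $u_0\in\cE$. Then $\fl[u]=\fl[\Pi_nu_-+(\Pi_n-1)u_0]$ and $\|(\Pi_n-1)u_0\|\le\varepsilon_n\|u_0\|$. Moreover $\Pi_n\to1$ uniformly on the unit ball of $\cD_-\oplus\cE$. By Young's inequality there is $t_0>0$ such that, for large $n$ and $0<t\le t_0$,
\[
\fl[u]\le-c_1\|u_-\|^2+c_2\varepsilon_n^2\|u_0\|^2,\qquad
\fd_t[u]\le-c_1\|u_0\|^2+c_2\|u_-\|^2 .
\]
We may assume $t_0<c_1/c_2$. If $c_2\varepsilon_n^2/c_1<t\le t_0$, then $\fl_+(\lambda+t)[u]<0$ whenever $u_-+u_0\ne0$. So $\kappa_+(\cL_n,\lambda+t)\ge j_2$, and $\mu_{j_2}^+(\cL_n)-\lambda\le c_2\varepsilon_n^2/c_1$.

For the converse, let $t$ be small with $t>\mu_{j_2}^+(\cL_n)-\lambda$. Then $\cL_n$ contains a subspace $\mathcal X$ of dimension $j_2$ on which $\fl_+(\lambda+t)$ is negative definite. On $\mathcal X$ we have $\fl[u]\le c_3t\|u\|^2$. For $t$ below a fixed threshold, \eqref{split} then gives
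\[
\|u_+\|^2\le c_4t\|u_0\|^2\qquad\text{for all }u\in\mathcal X\text{ with }u_-=0 .
\]
It follows that $u\mapsto u_-+u_0$ is injective on $\mathcal X$, and so maps $\mathcal X$ onto $\cD_-\oplus\cE$. Thus for each $u_0\in\cE$ there is a vector $u_0+u_+\in\cL_n$ with $\|u_+\|^2\le c_4t\|u_0\|^2$. Hence $\varepsilon_n^2\le c_4t$. Now let $t$ decrease to $\mu_{j_2}^+(\cL_n)-\lambda$.
\end{proof}

\begin{example}
Let $F(\mu)=F_0-\mu$, $F_+=F_0-a'$ and $F_-=F_0-b'$, where $a'<a$ and $b'>b$ lie in the resolvent set. Then $N$ is the number of eigenvalues of $F_0$ in $(a',b')$, assumed finite, and \eqref{bounds} are the Zimmermann--Mertins bounds. Theorem~\ref{conv} shows that their error is exactly quadratic in the graph norm distance. The gain below comes from two freedoms: $F_0$ may be of first order, and $F_\pm$ need not belong to the family $F(\mu)$.
\end{example}

\section{Top-dominant matrices and eigenvalue enclosures}\label{sec:top}

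\subsection{Basic notation}
As in \cite[Section~4.1]{BS}, we call \eqref{matrix} top-dominant under the following conditions. The operators $A$ and $D$ are self-adjoint, $A$ is bounded below, $d=\max\Spec(D)<\infty$, and $B$ is closed and densely defined. The domain of the form $\fa$ of $A$ is contained in $\Dom(B^*)$, and $\Dom(B)\subset\Dom(D)$ is a core for $D$.

Fix $\nu<\min\{d,\min\Spec(A)\}$, and let $G$ be the bounded closure of $(A-\nu)^{-1}B$. By \cite[Section~4.2]{KLT}, the closure $M$ of $M_0$ is self-adjoint. Its domain consists of the $(\xi,\eta)$ with $\eta\in\Dom(D)$ and $\xi+G\eta\in\Dom(A)$, and
\[
M(\xi,\eta)=\big(A(\xi+G\eta)-\nu G\eta,\ B^*\xi+D\eta\big).
\]
Let $T$ be any closed densely defined operator with $T^*T=A-\nu$. Since $B^*$ is $T$-bounded and $T$ is bounded below, there is a bounded $C$ with $B^*=C^*T$ on $\Dom(T)=\Dom(\fa)$.

\begin{lemma}
$M$ is the operator \eqref{M} with $V=\nu$, $E=0$, $Z=1$ and $\Delta=D-C^*C$.
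\end{lemma}

\begin{proof}
Let $\eta\in\cH_2$. The range of $T$ is closed, so there is $\zeta\in\Dom(T)$ with $C\eta-T\zeta\in\ker T^*$. For all $y\in\cH_1$,
\[
\langle G\eta,y\rangle=\langle\eta,B^*(A-\nu)^{-1}y\rangle=\langle T\zeta,T(T^*T)^{-1}y\rangle=\langle\zeta,y\rangle ,
\]
so $G\eta=\zeta$. Hence $\xi+G\eta\in\Dom(A)$ if and only if $\xi\in\Dom(T)$ and $q=T\xi+C\eta\in\Dom(T^*)$. In that case $(A-\nu)(\xi+G\eta)=T^*q$ and $B^*\xi+D\eta=C^*q+\Delta\eta$.
\end{proof}

\subsection{Eigenvalues above the spectrum of $D$}
For $\mu>d$ the family \eqref{F} is
\[
F(\mu)=\begin{pmatrix}\nu-\mu&T^*\\T&-R(\mu)\end{pmatrix},
\]
where
\[
R(\mu)=1+C(\Delta-\mu)^{-1}C^*=\big(1+C(\mu-D)^{-1}C^*\big)^{-1}.
\]
Thus $0\ll R(\mu)\le1$, and $R$ is non-decreasing. The Schur complement of $M$ is $S(\mu)=T^*R(\mu)^{-1}T+\nu-\mu$, defined through its form on $\Dom(\fa)$.

Let $\kappa(\mu)$ be the index of that form. In this subsection we assume, as in \cite{BS}, that $\kappa(\mu)$ is finite for some $\mu>d$. Put $\lambda_{\mathrm e}=\inf(\Spec_\ess(M)\cap(d,\infty))$. We use the following fact from \cite[Section~4.2]{BS}, see also \cite{KLT}: for $\mu\in(d,\lambda_{\mathrm e})$ the essential spectrum of $S(\mu)$ lies in $(0,\infty)$.

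Let $I=[a,b]\subset(d,\lambda_{\mathrm e})$, and put
\begin{equation}\label{Fplus}
F_+=\begin{pmatrix}0&T^*\\T&-R(a)/2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{count}
Let $\hat F=\left(\begin{smallmatrix}-\alpha&T^*\\T&-R\end{smallmatrix}\right)$, where $\alpha>0$ and $R\gg R(a)/2$ is bounded. Suppose that $\hat S=T^*R^{-1}T-\alpha$ has its essential spectrum in $(0,\infty)$. Then $\ind(\hat F,F_+)$ is the number of negative eigenvalues of $\hat S$. Moreover $F_+$ is invertible, and $\hat F$ is invertible if $\hat S$ is.
\end{lemma}

\begin{proof}
For $0\le t\le1$, the operator $\hat F_t=(1-t)\hat F+tF_+$ has the same shape as $\hat F$, with $\alpha_t=(1-t)\alpha$ and $R_t=(1-t)R+tR(a)/2$. Let $\hat S_t=T^*R_t^{-1}T-\alpha_t$. The equation $\hat F_t(\xi,q)=(y_1,y_2)$ is equivalent to $q=R_t^{-1}(T\xi-y_2)$ together with
\[
\langle R_t^{-1}T\xi,T\zeta\rangle-\alpha_t\langle\xi,\zeta\rangle=\langle y_1,\zeta\rangle+\langle R_t^{-1}y_2,T\zeta\rangle\qquad\text{for all }\zeta\in\Dom(T).
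\]
So $\hat F_t$ and $\hat S_t$ have isomorphic kernels, and $\hat F_t$ is invertible whenever $\hat S_t$ is. The min-max values of $\hat S_t$ are continuous and strictly increasing in $t$. The essential spectrum of $\hat S_t$ stays in $(0,\infty)$, and $\hat S_1\gg0$. Therefore each min-max value which is negative at $t=0$ vanishes exactly once in $(0,1)$, and no other vanishes there. Now apply \eqref{crossings}.
\end{proof}

There are two natural choices for $F_-$.
\begin{itemize}
\item[(S)] Let $\beta>0$ lie below $\Spec_\ess(S(b))$ and outside $\Spec(S(b))$. Let $N$ be the number of eigenvalues of $S(b)$ below $\beta$. Put $\theta=(1+\beta/(b-\nu))^{1/2}$ and $R_-=R(b)$.
\item[(A)] Let $\beta>b$ lie below $\Spec_\ess(A)$ and outside $\Spec(A)$. Let $N$ be the number of eigenvalues of $A$ below $\beta$. Put $\theta=((\beta-\nu)/(b-\nu))^{1/2}$ and $R_-=1$.
\end{itemize}
In either case let
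\begin{equation}\label{Fminus}
F_-=\begin{pmatrix}-\theta(b-\nu)&T^*\\T&-\theta R_-\end{pmatrix}.
\end{equation}
Choice (S) is always possible, and it uses the kind of information which is used in \cite[Section~4.3]{BS}. Choice (A) uses only the spectrum of $A$.

\begin{theorem}\label{top}
The pair \eqref{Fplus}, \eqref{Fminus} is a bracket of index $N$ on $I$, and $\kappa_+(\mu)=\kappa(\mu)$. Hence Theorems~\ref{certify} and~\ref{conv} hold for trial spaces in $\Dom(T)\times\Dom(T^*)$.

In particular, take $T=(A-\nu)^{1/2}$, let $(\cL_n)\in\Lambda(\fa)$, and put $\hat\cL_n=\cL_n\times T^{-1}\cL_n$. For every eigenvalue $\lambda\in(a,b)$ of $M$, with labels $j_1,\dots,j_2$, we have $\mu_{j_1}^-(\hat\cL_n)\le\lambda\le\mu_{j_2}^+(\hat\cL_n)$ and
\[
\lambda-\mu_{j_1}^-(\hat\cL_n)\asymp\mu_{j_2}^+(\hat\cL_n)-\lambda\asymp\delta_\fa(\ker S(\lambda),\cL_n)^2 .
\]
\end{theorem}

\begin{proof}
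Since $\theta>1$ and $a>\nu$, we have $F_-\ll F(b)\le F(a)\ll F_+$. For $\hat F=F_-$ the operator $\hat S$ is $\theta^{-1}(S(b)-\beta)$ in case (S) and $\theta^{-1}(A-\beta)$ in case (A). For $\hat F=F(\mu)$ it is $S(\mu)$. So the first assertion follows from Lemma~\ref{count}.

Let $T=(A-\nu)^{1/2}$. This operator is an isomorphism of $\Dom(\fa)$ onto $\cH_1$, so $(\hat\cL_n)\in\Lambda(\cD)$. The first row of $F(\lambda)$ shows that $\ker F(\lambda)$ consists of the vectors $u=(\xi,(\lambda-\nu)T^{-1}\xi)$ with $\xi\in\ker S(\lambda)$. Therefore $\dist_\cD[u,\hat\cL_n]\asymp\dist_\fa[\xi,\cL_n]$, uniformly in $\xi$, and Theorem~\ref{conv} applies.
\end{proof}

The norm of $\Dom(\fa)$ is equivalent to the form norm of $S(\lambda)$. So the lower bounds converge at the rate of the upper bounds in \cite[Theorem~4.4]{BS}, and the domain of $S(\mu)$ plays no role. The spaces $\hat\cL_n$ require the action of $(A-\nu)^{-1/2}$. For differential operators it is simpler to take a first order $T$ and to approximate the flux directly, as we do in the last two sections.

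\subsection{Eigenvalues in other gaps}
In this subsection $T=(A-\nu)^{1/2}$, $(\cL_n)\in\Lambda(\fa)$, and no assumption is made on $\kappa$. If $A$ has compact resolvent, then $\Spec_\ess(M)=\Spec_\ess(\Delta)$, see \cite{ALMS}, and part (a) below applies in all the gaps away from the isolated eigenvalues of $\Delta$. Part (b) covers every discrete eigenvalue of every top-dominant matrix, but it is local. It uses the family
\[
\cF(\mu)=\begin{pmatrix}\nu-\mu&0&T\\0&\Delta-\mu&C^*\\T&C&-1\end{pmatrix}
\qquad\text{on }\Dom(T)\times\Dom(D)\times\Dom(T).
\]

\begin{theorem}\label{gaps}
\textup{(a)} Let $A$ have compact resolvent and let $I\cap\Spec(\Delta)=\varnothing$. Take $\sigma>\max_{\mu\in I}\|W(\mu)\|$ with $\nu+\sigma^2\notin\Spec(A)$. Then $F_0\pm\sigma$ is a bracket on $I$. Its index is twice the number of eigenvalues of $A$ below $\nu+\sigma^2$. For the spaces $\cL_n\times T^{-1}\cL_n$, the errors in Theorem~\ref{conv} are comparable to $\delta_\fa(\cE_1,\cL_n)^2$, where $\cE_1$ is the space of first components of $\ker(M-\lambda)$.

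\textup{(b)} Let $\lambda$ be any discrete eigenvalue of $M$. If $\sigma>0$ is small and $|\mu_0-\lambda|<\sigma/2$, then $\cF(\mu_0)\pm\sigma$ is a bracket for $\cF$ on $[\mu_0-\sigma/2,\mu_0+\sigma/2]$, of index $\dim\ker(M-\lambda)$. Let $(\cL_n')\in\Lambda(\Dom(D))$. For the spaces $\cL_n\times\cL_n'\times T^{-1}\cL_n$, the errors are comparable to $\delta(\ker(M-\lambda),\cL_n\times\cL_n')^2$, taken in the norm of $\Dom(\fa)\times\Dom(D)$.
\end{theorem}

\begin{proof}
In (a) the spectrum of $F_0$ consists of the eigenvalues of $T$ and of $-T$, which gives the index. In both parts the flux of an eigenvector is $(\lambda-\nu)T^{-1}\xi$, so the error estimates follow as in Theorem~\ref{top}.

It remains to verify the bracket in (b). The equation $\cF(\mu)(\xi,\eta,q)=(y_1,y_2,y_3)$ says that $(\xi-T^{-1}y_3,\eta)$ lies in $\Dom(M)$, has flux $q$, and satisfies
\[
(M-\mu)(\xi-T^{-1}y_3,\eta)=(y_1+(\mu-\nu)T^{-1}y_3,\ y_2).
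\]
So $\cF(\mu)$ and $M-\mu$ have isomorphic kernels, and $\cF'=-\diag(1,1,0)$ is negative definite on $\ker\cF(\mu)$. Also the range of $\cF(\lambda)$ is closed. Hence $0$ is an isolated eigenvalue of $\cF(\lambda)$, of multiplicity $\dim\ker(M-\lambda)$. Let $2\sigma$ be less than its distance to the rest of the spectrum. Since $\|\cF(\mu)-\cF(\mu')\|\le|\mu-\mu'|$, the operator $\cF(\mu_0)$ has the same number of eigenvalues in $(-\sigma,\sigma)$, and no other spectrum in $[-\sigma,\sigma]$. The same estimate gives the ordering required of a bracket.
\end{proof}

\section{Enclosures for the plane slab configuration}\label{sec:slab}

For the slab $\cD=H_0^1\times H^1$, and $W(\mu)$ is multiplication by an explicit real symmetric $2\times2$ matrix. Let $\cL(h,\ell)$ be the space of continuous pairs $(\xi,q)$ which are polynomials of degree at most $\ell\ge1$ on each element of a uniform mesh of size $h$, with $\xi(0)=\xi(1)=0$. In a nodal basis the matrices of \eqref{lpm} are banded, and their entries are integrals of explicit functions. In floating point arithmetic these integrals and the inertia counts must of course be verified.

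\begin{theorem}\label{slab}
Let $I$ be a compact interval disjoint from $\Sigma$, and let $\varrho=\int_0^1\rho_0\,\ud x$. Choose an integer $n_0$ such that
\[
\sigma:=(n_0+\tfrac12)\pi/\varrho>\max_{\mu\in I}\|W(\mu)\| .
\]
Then $F_0\pm\sigma$ is a bracket on $I$ of index $2n_0+1$. The operator $M$ is self-adjoint, and its spectrum in $I$ consists of finitely many simple eigenvalues. Let $\lambda=\lambda_j$ be one of them in the interior of $I$, let $u$ span $\ker F(\lambda)$, and let $\mu^\pm=\mu_j^\pm(\cL(h,\ell))$. Then $\mu^-\le\lambda\le\mu^+$, and the following hold.
\begin{enumerate}
\item[(a)] As $h\to0$ or $\ell\to\infty$ we have $\mu^\pm\to\lambda$. The test in Theorem~\ref{certify}\textup{(c)} is eventually passed if the endpoints of $I$ are not eigenvalues.
\item[(b)] If the coefficients are smooth and $\ell$ is fixed, then $\mu^+-\lambda\asymp\lambda-\mu^-\asymp h^{2\ell}$, unless $u$ is a polynomial of degree at most $\ell$. In that case $\mu^\pm=\lambda$ for small $h$.
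\item[(c)] If the coefficients are analytic on the closed interval and $h$ is fixed, then $\mu^+-\mu^-$ decays exponentially in $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the variable $\tau=\int_0^x\rho_0$ the operator $T$ becomes $\partial_\tau$ on $(0,\varrho)$. So $F_0$ has compact resolvent and simple eigenvalues $n\pi/\varrho$ for $n\in\Z$, with eigenvectors $(\sin(n\pi\tau/\varrho),\cos(n\pi\tau/\varrho))$. Exactly $2n_0+1$ of them lie in $(-\sigma,\sigma)$, and $\pm\sigma$ are not among them. This gives the bracket. The equation $F(\lambda)u=0$ is a regular first order system of two equations with $\xi(0)=0$, so $\lambda$ is simple.

The spaces $\cL(h,\ell)$ belong to $\Lambda(\cD)$ in both limits, which gives (a). In (b) the solution $u$ is smooth, and its Lagrange interpolant has error $\mathcal O(h^\ell)$ in $W^{1,\infty}$. If $u$ is not a polynomial of degree at most $\ell$, then $u^{(\ell+1)}$ does not vanish on some closed subinterval. By Taylor's formula and scaling, the $L^2$ distance there from $u'$ to piecewise polynomials of degree $\ell-1$ is at least a constant times $h^\ell$. So $\varepsilon_n\asymp h^\ell$ in Theorem~\ref{conv}. In the exceptional case $\varepsilon_n=0$. In (c) the solution $u$ is analytic, and its Chebyshev--Lobatto interpolants converge exponentially in $W^{1,\infty}$.
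\end{proof}

The same proof gives the error $\mathcal O(h^{2\ell})$ for piecewise smooth coefficients whose jumps lie at mesh points, because $\xi$ and $q$ remain continuous. The constants depend on $\lambda$ and on the bracket, and we claim no uniformity as $I$ approaches $\Sigma$.

\section{Enclosures for the cylindrical pinch configuration}\label{sec:pinch}

Let $I$ be a compact interval disjoint from $\Sigma$. Now $W(\mu)$ is multiplication by a real symmetric matrix $W(\mu,r)$ which is smooth on $I\times[0,R_0]$.

If $m=0$, then $T^*T$ is the Dirichlet Bessel operator of order one, and $\ker T^*$ consists of the constants. So $F_0$ has compact resolvent and simple eigenvalues $0$ and $\pm j_{1,n}/R_0$, where $j_{1,n}$ are the positive zeros of $J_1$. If $\sigma>\max_I\|W(\mu)\|$ and $j_{1,n_0}<\sigma R_0<j_{1,n_0+1}$, then $F_0\pm\sigma$ is a bracket of index $2n_0+1$.

If $m\ne0$, then $F_0$ acts on a half-line and $0$ is in its essential spectrum. The bracket must therefore follow $W$ near the axis. By \eqref{F} and \eqref{axis}, with $\omega=\omega_a(0)-\mu$,
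\[
\langle W(\mu,0)u,u\rangle=\omega|\xi|^2-\omega^{-1}|f(0)\xi+mq|^2 .
\]
Write $W=L^*\widetilde WL$, where $L(\xi,q)=(\xi,\ q+f(0)\xi/m)$. Then
\begin{equation}\label{W0}
\widetilde W(\mu,0)=\diag(\omega,\,-m^2/\omega).
\end{equation}
The two entries have opposite signs, and these signs are constant on $I$. Choose constant diagonal matrices $X_\pm^0$ with the same sign pattern, such that $X_-^0\ll\widetilde W(\mu,0)\ll X_+^0$ for $\mu\in I$. By continuity there is $r_0\in(0,R_0)$ such that
\[
X_-^0\ll\widetilde W(\mu,r)\ll X_+^0\qquad\text{for }\mu\in I,\ 0\le r\le r_0 .
\]
Choose an integer $n_0$ such that $\sigma:=n_0\pi/\log(R_0/r_0)$ exceeds $\|\widetilde W\|$ on $I\times[r_0,R_0]$. Put
\begin{equation}\label{cylbracket}
F_\pm=F_0+L^*X_\pm L,\qquad X_\pm(r)=\begin{cases}X_\pm^0,&r\le r_0,\\\pm\sigma,&r>r_0.\end{cases}
\end{equation}

\begin{lemma}\label{cylindex}
For $m\ne0$ the pair \eqref{cylbracket} is a bracket on $I$ of index $2n_0$.
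\end{lemma}

\begin{proof}
The ordering holds by construction. The constant matrix $L$ preserves $\cD$, and $L^*F_0L=F_0$. So by \eqref{crossings} it suffices to study $F_0+X_t$, where $X_t=\frac{1-t}2X_-+\frac{1+t}2X_+$ and $-1\le t\le1$.

For $r\le r_0$ we have $X_t=\diag(\alpha_1,\alpha_2)$, where $\alpha_1,\alpha_2$ increase with $t$ and have fixed opposite signs. The homogeneous equation there is
\[
\partial_s\xi=-\alpha_2q,\qquad\partial_sq=\alpha_1\xi .
\]
Its solutions are spanned by $e^{\pm\varkappa s}(1,\pm\alpha_1/\varkappa)$, where $\varkappa=\sqrt{-\alpha_1\alpha_2}$. Only the one with the upper sign is square integrable at $-\infty$. Its polar angle in the $(\xi,q)$ plane is
\[
\vartheta(t)=\arctan\Big(\operatorname{sgn}(\alpha_1)\sqrt{|\alpha_1/\alpha_2|}\Big)\in(-\pi/2,\pi/2),
\]
and this increases with $t$ for either sign pattern. For $r>r_0$ solutions rotate with angular velocity $t\sigma$ in the variable $s$. So the angle at the wall is $\vartheta(t)+tn_0\pi$. The operator $F_0+X_t$ has a kernel, necessarily one-dimensional, exactly when this angle lies in $\pi/2+\pi\Z$. Otherwise the Green's function built from this solution and the one with $\xi(R_0)=0$ is $\mathcal O(e^{-\varkappa|s-s'|})$, so $F_0+X_t$ is invertible.

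The angle at the wall increases strictly from $\vartheta(-1)-n_0\pi$ to $\vartheta(1)+n_0\pi$. Neither value lies in $\pi/2+\pi\Z$, so $F_\pm$ are invertible. Exactly $2n_0$ points of that set lie between them.
\end{proof}

The order of convergence depends on the behaviour of the eigenvectors at the axis.

\begin{lemma}\label{regular}
Let $\lambda\notin\Sigma$ and $0\ne u=(\xi,q)\in\ker F(\lambda)$. Then $u$ spans the kernel, and $u$ is a smooth function of $r\in[0,R_0]$. We have $\xi(0)=0$, and also $q(0)=0$ if $m\ne0$. If the equilibrium is analytic on $[0,R_0]$, so is $u$.
\end{lemma}

\begin{proof}
Let $\mathsf J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The equation $F(\lambda)u=0$ reads
\[
ru'=\mathsf JWu\quad(m\ne0),\qquad\quad ru'=\diag(-1,0)u+r\mathsf JWu\quad(m=0).
\]
The matrix $\mathsf JW$ has zero trace. For $m\ne0$ its determinant at $r=0$ is $-m^2$ by \eqref{W0}, so its eigenvalues there are $\pm|m|$. In both cases the substitution $u=r^{|m|}w$ gives
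\[
rw'=(Q_0+rQ_1(r))w,
\]
where $Q_1$ is smooth and the constant matrix $Q_0$ has one zero and one negative eigenvalue. In particular $t^{-Q_0}$ is bounded for $0<t\le1$. Let $0\ne w_0\in\ker Q_0$. The equation
\[
w(r)=w_0+r\int_0^1t^{-Q_0}(Q_1w)(rt)\,\ud t
\]
has a continuous solution near $r=0$, by the contraction principle. If $Q_1$ is analytic, the same argument on a small complex disc gives an analytic solution. Differentiation gives
\[
w'(r)=(Q_1w)(r)+Q_0\int_0^1t^{-Q_0}(Q_1w)(rt)\,\ud t .
\]
So $w$ solves the differential equation, and it is smooth by induction. The solution $r^{|m|}w$ extends to $[0,R_0]$ and has the stated values at $0$.

The Wronskian of two solutions is constant if $m\ne0$, and is a multiple of $1/r$ if $m=0$. Hence any independent solution is at least of size $r^{-|m|}$, respectively $r^{-1}$, as $r\to0$. It is then not in $L^2(\ud r/r)$, respectively $L^2(r\,\ud r)$. So $u$ is a multiple of $r^{|m|}w$.
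\end{proof}

Now let $\cL(h,\ell)$ consist of the continuous pairs $(\xi,q)$ which are polynomials in $r$ of degree at most $\ell$ on each element of a uniform mesh of $[0,R_0]$. We impose $\xi(0)=\xi(R_0)=0$, and also $q(0)=0$ if $m\ne0$.

\begin{theorem}\label{pinch}
Let $m\in\Z$, let $I$ be a compact interval disjoint from $\Sigma$, and use the brackets constructed above. Then $M$ is self-adjoint and its spectrum in $I$ consists of finitely many simple eigenvalues. For each $\lambda=\lambda_j$ in the interior of $I$, the numbers $\mu^\pm=\mu_j^\pm(\cL(h,\ell))$ satisfy $\mu^-\le\lambda\le\mu^+$, and conclusions \textup{(a)--(c)} of Theorem~\ref{slab} hold. In particular $\mu^+-\mu^-=\mathcal O(h^{2\ell})$ for every $m$ and every $\ell\ge1$.
\end{theorem}

\begin{proof}
The first claims follow from the brackets, Theorem~\ref{certify} and Lemma~\ref{regular}. The square of the norm of $\cD$ is equivalent to
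\[
\int_0^{R_0}\Big(|u'|^2+\frac{|u|^2}{r^2}\Big)r\,\ud r\quad(m\ne0),\qquad
\int_0^{R_0}\big(|\partial_r^*\xi|^2+|q'|^2+|u|^2\big)r\,\ud r\quad(m=0).
\]
A Lipschitz function $e$ with $e(0)=0$ satisfies $|e(r)|\le r\|e'\|_\infty$. So every Lipschitz pair with the boundary values of $\cL(h,\ell)$ lies in $\cD$, and its norm is at most a constant times its $W^{1,\infty}$ norm. Smooth pairs of this kind are dense in $\cD$. For $m\ne0$ those which vanish near the axis suffice, and for $m=0$ the eigenvectors of $F_0$ suffice. Thus the spaces $\cL(h,\ell)$ belong to $\Lambda(\cD)$ in both limits.

By Lemma~\ref{regular} the eigenvector is smooth, or analytic, on $[0,R_0]$ and has these boundary values. The interpolation estimates in the proof of Theorem~\ref{slab} therefore apply. So does the lower estimate there, on a subinterval away from the axis.
\end{proof}

\begin{example}
Take $P=0$, $b=1$, $\phi=0$ and $k=m=R_0=1$, as in \cite[Example~2.3]{BS}. Then $L=1$ and
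\[
W(\mu,r)=\diag\big(1-\mu,\ (\mu-1)^{-1}-r^2\big).
\]
On $I=[3,20]$ we may take $X_-^0=\diag(-20,\frac1{40})$, $X_+^0=\diag(-1,1)$, $r_0=e^{-2}$ and $n_0=13$, so that $N=26$. The eigenvectors are given by $q=J_1(\sqrt{\lambda-1}\,r)$ and $\xi=-rq'/(\lambda-1)$, where $J_1'(\sqrt{\lambda-1})=0$. They are entire and are not polynomials. Hence both errors have order exactly $h^{6}$ for cubic elements and $h^{10}$ for quintic elements, against the order $h$ observed in \cite[Section~6]{BS}. Note that the radial displacement $\xi/r$ does not vanish on the axis, whereas the trial functions used there do.
\end{example}

\end{document}
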